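\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmargin=3cm, vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\As}{\mathcal{A}_s}
\newcommand{\Sn}{\mathcal{S}_{n,s}}
\newcommand{\fa}{\mathfrak{a}_{n,s}}
\newcommand{\fb}{\mathfrak{b}_{n,s}}
\newcommand{\fc}{\mathfrak{c}_{n,s}}
\newcommand{\fd}{\mathfrak{d}_{n,s}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up for the fractional Brezis--Nirenberg problem]{Asymptotic behavior of least energy solutions of the fractional Brezis--Nirenberg problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

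\begin{abstract}
We give a short proof of the theorem of Choi, Kim and Lee (2014) \cite{CKL} on the profile, the location and the rate of blow-up for the Brezis--Nirenberg problem with the spectral fractional Laplacian.
The proof works directly with the integral equation. It uses no extension problem, Kelvin transform, Moser iteration or moving planes.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the nonlocal Brezis--Nirenberg problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\As u = u^p + \ep u &\text{in } \Omega,\\
u > 0 &\text{in } \Omega,\\
u = 0 &\text{on } \partial\Omega,
\end{array}\right.
\end{equation}
in the limit $\ep \to 0+$. Here $\Omega \subset \R^n$ is a smooth bounded domain, $0<s<1$, $p = \frac{n+2s}{n-2s}$, and $\As$ is the $s$-th power of the Dirichlet Laplacian of $\Omega$.

For $s=1$ the problem goes back to Brezis and Nirenberg \cite{BN}. Following Brezis and Peletier \cite{BP}, Han \cite{H} and Rey \cite{R} described how its least energy solutions blow up.
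For $s<1$ it has mostly been studied through the extension of Caffarelli and Silvestre \cite{CS}, in the form given to it on bounded domains by Cabr\'e and Tan \cite{CT} and others.
Solutions were found in this way by Tan \cite{T} and by Barrios, Colorado, de Pablo and S\'anchez \cite{BCPS}.
The analog of the Han--Rey theorem is due to Choi, Kim and Lee \cite[Theorems 1.1 and 1.2]{CKL}, and it is this result that we reprove.

\medskip
Let $\Sn$ be the best constant in the Sobolev inequality $\|u\|_{L^{p+1}(\R^n)} \le \Sn \|(-\Delta)^{s/2}u\|_{L^2(\R^n)}$, and let $G$ be Green's function of $\As$. The first half of the result gives the profile.

\begin{thm}\label{thm1}
Let $0<s<1$ and $n>4s$. Suppose that the solutions $u_\ep$ of \eqref{eq} satisfy
\begin{equation}\label{hyp}
\lim_{\ep \to 0} \frac{\int_\Omega |\As^{1/2}u_\ep|^2\,dx}{\left(\int_\Omega u_\ep^{p+1}\,dx\right)^{2/(p+1)}} = \Sn^{-2}.
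\end{equation}
Then every sequence $\ep \to 0$ has a subsequence along which, for some $x_0 \in \Omega$,
\[u_\ep \to 0 \quad \text{and} \quad \|u_\ep\|_{L^\infty(\Omega)}\, u_\ep \to \fb\, G(\cdot,x_0).\]
Both limits hold in $C^\alpha_\loc(\Omega\setminus\{x_0\})$ for all $\alpha \in (0,2s)$ if $s \le 1/2$, and in $C^{1,\alpha}_\loc(\Omega\setminus\{x_0\})$ for all $\alpha \in (0,2s-1)$ if $s>1/2$.
The constant $\fb>0$ is given in \eqref{b}.
\end{thm}

\noindent The fundamental solution $\Phi$, the regular part $H$ of $G$ and the Robin function $\tau$ are
\[\Phi(x) = \frac{\fa}{|x|^{n-2s}}, \qquad H(x,y) = \Phi(x-y) - G(x,y), \qquad \tau(x) = H(x,x),\]
where $\fa = \Gamma(\frac{n-2s}{2})/(4^s\pi^{n/2}\Gamma(s))$. The second half gives the location and the rate.

\begin{thm}\label{thm2}
Let $x_0$ and the subsequence be as in Theorem \ref{thm1}. Then

\noindent (1) $\nabla\tau(x_0) = 0$.

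\noindent (2) $\tau(x_0)>0$ and, with the constant $\fd>0$ given in \eqref{d},
\[\lim_{\ep\to0} \ep\, \|u_\ep\|_{L^\infty(\Omega)}^{2\frac{n-4s}{n-2s}} = \fd\, \tau(x_0).\]
\end{thm}

\begin{rem}
The statement in \cite{CKL} leaves the subsequence implicit; it is taken in Lemma 3.2 there.
In the arXiv text of that paper the limit in \eqref{hyp} is misprinted as $\Sn$, while its Section 3.1 uses $\Sn^{-2}$.
For the value of $\fd$, see Remark \ref{rem-d}.
\end{rem}

The proof in \cite{CKL} carries out Han's scheme on the cylinder $\Omega\times(0,\infty)$.
Blow-up at the boundary is excluded by moving planes, combined with a Kelvin transform as in \cite{C}.
The solutions are then bounded by a multiple of a bubble. This takes a second Kelvin transform, three estimates of Moser type, and a preliminary bound $\|u_\ep\|_{L^\infty} \le C\ep^{-\alpha}$, which comes from a Pohozaev inequality.
The location and the rate are finally read off from weighted integrals of the extended Green's function over shrinking hemispheres.

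Choi and Kim \cite{CK1}, working on the fractional Lane--Emden system, later replaced the Moser iteration by an argument of Brezis--Kato type. They kept the extension, the Kelvin transform and moving planes.
For the restricted fractional Laplacian and a slightly subcritical power, the recent analysis of De Marchis, Ianni and Salda\~na \cite{DIS} also uses the extension, together with Pohozaev identities for Green's function.

\medskip
Our proof has three steps.
The first two use only the energy level and the inequality $u_\ep \le \Phi * (u_\ep^p + \ep u_\ep)$. They therefore do not require the concentration point to be away from the boundary.
\begin{enumerate}
\item The equality case of the Hardy--Littlewood--Sobolev (HLS) inequality shows that the rescaled solutions converge strongly to a bubble (Lemma \ref{lem-conv}).
\item One absorption in $L^q$ with $q<p$ makes the rescaled right-hand side converge in $L^1$. A linear recursion over dyadic radii then gives the sharp decay (Proposition \ref{prop-bound}). The term $\ep u_\ep$ is small in scale invariant norms, so no relation between $\ep$ and $\|u_\ep\|_{L^\infty}$ is needed.
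\item One Pohozaev identity, localized at the scale of the distance to the boundary, gives the rest (Proposition \ref{prop-poho}). Translations show both that $x_0 \notin \partial\Omega$ and that $\nabla\tau(x_0)=0$. The dilation gives the rate.
\end{enumerate}
We quote three classical results: the HLS inequality with Lieb's description of its extremals, the H\"older estimates for Riesz potentials, and the Poisson representation for the heat equation. They are stated in Section \ref{sec-pre}. No lemma of \cite{CKL} is used.

\medskip
Most of the devices below have appeared elsewhere, and what we contribute is the shorter route through them.
Choi and Kim \cite{CK1} already identify the blow-up limit as an HLS extremal.
Absorbing a potential which is small in the critical norm is the idea of Brezis and Kato \cite{BK}; see Li \cite{Li} for integral equations.
A Pohozaev identity for a Riesz potential plus a smooth remainder is due to Jin, Li and Xiong \cite[Proposition 2.15]{JLX}, and double integrals involving a general vector field appear in Djitte, Fall and Weth \cite{DFW}.
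In local problems, the growth of $\nabla\tau$ was used to exclude boundary blow-up by Rey \cite{R}, and it was combined with local Pohozaev identities by Choi \cite{C2} and by Choi and Kim \cite{CK2}.
For the heat kernel approach to $G$ and $H$, see Abatangelo and Dupaigne \cite{AD} and Liang and Wang \cite{LW}.
The paper \cite{CKL} also constructs multi-peak solutions and treats a subcritical problem. We do not address these separate results.

\medskip
Section \ref{sec-pre} collects the tools and proves the estimates for $H$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-asymp} and \ref{sec-loc}. Appendix \ref{app} verifies that each single solution is bounded and $C^1$.

\bigskip
\noindent\textbf{Notations.}

\medskip
\noindent - We put $m = n-2s$ and write $I\varphi = \Phi*\varphi$ for the Riesz potential.

\noindent - Functions on $\Omega$ are extended by zero. Integrals without a domain, and the norms $\|\cdot\|_q$, are taken over $\R^n$.

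\noindent - $d(x) = \dist(x,\partial\Omega)$, $B(x,r)$ is an open ball, and $1_E$ is the indicator function of $E$.

\noindent - H\"older exponents are never integers, and $C^\alpha$ means $C^{1,\alpha-1}$ when $1<\alpha<2$.

\noindent - Constants $C$ may change from line to line, but do not depend on $\ep$.

\section{Preliminaries}\label{sec-pre}

\subsection{The fractional Laplacian and its Green's function}
The operator $\As$ is defined by the spectral theorem. The domain $H^s_0(\Omega)$ of $\As^{1/2}$ embeds in $L^{p+1}(\Omega)$, and a solution of \eqref{eq} means a positive weak solution in $H_0^s(\Omega)$.

Let $k_t(x) = (4\pi t)^{-n/2}e^{-|x|^2/4t}$, and let $k^\Omega_t(x,y)$ be the Dirichlet heat kernel of $\Omega$. It is symmetric and satisfies $0 \le k_t^\Omega(x,y) \le k_t(x-y)$.
Since $\mu^{-s} = \Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-\mu t}dt$ for $\mu>0$, we have
\[G(x,y) = \frac{1}{\Gamma(s)}\int_0^\infty t^{s-1}k^\Omega_t(x,y)\,dt, \qquad \Phi(x) = \frac{1}{\Gamma(s)}\int_0^\infty t^{s-1}k_t(x)\,dt.\]
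Hence $G$ and $H$ are symmetric, and
\begin{equation}\label{GPhi}
0 \le G(x,y) \le \Phi(x-y), \qquad 0 \le H(x,y) \le \Phi(x-y).
\end{equation}

\subsection{Inequalities for the Riesz potential}\label{sub-riesz}
For $\mu>0$ and $\xi\in\R^n$, define the bubbles
\[w_{\mu,\xi}(x) = \fc\left(\frac{\mu}{\mu^2+|x-\xi|^2}\right)^{m/2}, \qquad \fc = 2^{m/2}\left(\frac{\Gamma(\frac{n+2s}{2})}{\Gamma(\frac{n-2s}{2})}\right)^{\frac{m}{4s}},\]
and put $w = w_{1,0}$. They satisfy $I(w_{\mu,\xi}^p) = w_{\mu,\xi}$ and $\int w_{\mu,\xi}^{p+1} = \Sn^{-n/s}$.
The sharp HLS inequality of Lieb \cite{L}, which is the dual form of the sharp Sobolev inequality, states that
\begin{equation}\label{HLS}
\int \varphi\, I\varphi \le \Sn^2 \left(\int \varphi^{\frac{p+1}{p}}\right)^{1+\frac{2s}{n}} \quad \text{for } 0 \le \varphi \in L^{\frac{p+1}{p}}(\R^n),
\end{equation}
with equality only for the constant multiples of the functions $w_{\mu,\xi}^p$.

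The general HLS inequality says that $I$ is bounded from $L^r$ to $L^q$ when $1<r<q<\infty$ and $\frac1r = \frac1q+\frac{2s}{n}$. With H\"older's inequality it gives
\begin{equation}\label{Lq}
\|I(K\varphi)\|_q \le C_q\|K\|_{n/2s}\|\varphi\|_q \quad \text{for } n/m<q<\infty.
\end{equation}
Splitting the convolution at distance $r$ gives $|I\varphi| \le C(r^{2s}\|\varphi\|_\infty + r^{-m}\|\varphi\|_1)$. Optimizing in $r$, we get
\begin{equation}\label{Linfty}
\|I\varphi\|_\infty \le C\|\varphi\|_1^{2s/n}\|\varphi\|_\infty^{m/n}.
\end{equation}
Finally, let $\varphi$ be bounded and vanish outside $\Omega$. Then
\begin{equation}\label{Holder}
\|I\varphi\|_{C^\alpha(\R^n)} \le C_\alpha\|\varphi\|_\infty \quad \text{for } 0<\alpha<2s.
\end{equation}
If also $\varphi\in C^\beta_\loc(\Omega)$, where $0<\beta<1$ and $\beta+2s\in(0,2)\setminus\{1\}$, then $I\varphi\in C_\loc^{\beta+2s}(\Omega)$. See \cite[Propositions 2.8 and 2.9]{S}; the local form follows by cutting off $\varphi$.

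These facts imply the following qualitative statement, whose routine proof is in Appendix \ref{app}.

\begin{lem}\label{lem-reg}
Every solution $u$ of \eqref{eq} belongs to $L^\infty(\Omega)\cap C^1(\Omega)$ and satisfies
\begin{equation}\label{inteq}
u(x) = \int_\Omega G(x,y)\,(u^p+\ep u)(y)\,dy \quad \text{for all } x\in\Omega.
\end{equation}
\end{lem}

\subsection{Properties of the Robin function}
To pass from functions to their gradients we use a consequence of Taylor's formula: if $\psi\in C^2(B(y,r))$ and $0<\theta<1$, then
\begin{equation}\label{Taylor}
r|\nabla\psi(y)| \le \frac{2}{\theta}\sup_{B(y,r)}|\psi| + \theta r^2\sup_{B(y,r)}|\nabla^2\psi|.
\end{equation}

\begin{lem}\label{lem-H}
(1) The function $H$ is positive and smooth in each variable. For all $x,y\in\Omega$ and $j\ge0$,
\begin{equation}\label{DH}
|\nabla_x^jH(x,y)| \le C_j\,d(x)^{-m-j}, \qquad |\nabla_y^jH(x,y)| \le C_j\,d(y)^{-m-j}.
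\end{equation}
Moreover $\tau\in C^1(\Omega)$ and $\nabla\tau(y) = 2\nabla_xH(y,y)$.

\noindent (2) As $d(y)\to0$, we have $d(y)^{m+1}|\nabla\tau(y)| \to 2^{-m}m\,\fa>0$.
\end{lem}

\begin{proof}
For $x\in\Omega$, let $\omega_x$ be the caloric measure. This is the probability measure on $\partial\Omega\times(0,\infty)$ which records the place $z$ and the time $T$ at which Brownian motion with generator $\Delta$, started at $x$, leaves $\Omega$.
Let $\psi$ be a bounded solution of the heat equation in $\Omega\times(0,\infty)$ which is continuous on the closure and vanishes at $t=0$. The Poisson representation (see \cite{D,Hu}) states that
\[\psi(x,t) = \int_{\{T<t\}}\psi(z,t-T)\,d\omega_x(z,T).\]
Apply it to $\psi = k_t(x-y)-k_t^\Omega(x,y)$ if $y\in\Omega$, and to $\psi = k_t(x-y)$ if $y\notin\overline\Omega$. In both cases the lateral values are $k_t(z-y)$. Multiplying by $t^{s-1}/\Gamma(s)$ and integrating in $t$, we find
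\begin{equation}\label{rep}
\int_{\partial\Omega\times(0,\infty)}\Phi_T(z-y)\,d\omega_x(z,T) =
\begin{cases} H(x,y) &\text{if } y\in\Omega,\\ \Phi(x-y) &\text{if } y\notin\overline\Omega,\end{cases}
\end{equation}
where $\Phi_T = \Gamma(s)^{-1}\int_0^\infty(t+T)^{s-1}k_t\,dt>0$.

(1) We have $(t+T)^{s-1}\le t^{s-1}$ and $|\nabla^jk_t(x)| \le C_jt^{-(n+j)/2}e^{-|x|^2/8t}$. Thus $|\nabla^j\Phi_T(x)| \le C_j|x|^{-m-j}$ uniformly in $T$.
Since $|z-y|\ge d(y)$ on $\partial\Omega$, formula \eqref{rep} shows that $H$ is positive, is smooth in $y$, and obeys the second bound in \eqref{DH}. The first bound follows by symmetry.

By \eqref{DH}, $\nabla_xH$ is locally Lipschitz in $x$, uniformly in $y$. It is also continuous in $y$, by \eqref{DH} and \eqref{Taylor} applied to $H(\cdot,y)-H(\cdot,y')$. Hence it is jointly continuous. By symmetry $H\in C^1(\Omega\times\Omega)$, and the formula for $\nabla\tau$ follows.

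(2) Let $\delta = d(y)$ be small. Let $\bar y\in\partial\Omega$ be the point nearest to $y$, and let $\nu$ be the outer unit normal there. Then $y = \bar y-\delta\nu$, and its mirror image $y^* = \bar y+\delta\nu$ lies outside $\overline\Omega$.
For every $z\in\partial\Omega$, the smoothness of $\partial\Omega$ and the inequality $|z-\bar y|\le2|z-y|$ give
\[\left||z-y|^2-|z-y^*|^2\right| = 4\delta\,|(z-\bar y)\cdot\nu| \le C\delta|z-\bar y|^2 \le C\delta|z-y|^2.\]
The sign of $k_t(z-y)-k_t(z-y^*)$ does not depend on $t$. Therefore
\[|\Phi_T(z-y)-\Phi_T(z-y^*)| \le |\Phi(z-y)-\Phi(z-y^*)| \le C\delta|z-y|^{-m} \le C\delta^{1-m}.\]
By \eqref{rep}, the function $\psi = H(\cdot,y)-\Phi(\cdot-y^*)$ thus satisfies $|\psi|\le C\delta^{1-m}$ in $\Omega$. Also $|\nabla^2\psi|\le C\delta^{-m-2}$ in $B(y,\delta/2)$.
So \eqref{Taylor} with $\theta = \sqrt\delta$ gives $|\nabla\psi(y)|\le C\delta^{-m-1/2}$. Since $|\nabla\Phi(y-y^*)| = m\,\fa(2\delta)^{-m-1}$, the assertion follows.
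\end{proof}

\section{The asymptotic behavior}\label{sec-asymp}
From now on $u = u_\ep$ is as in Theorem \ref{thm1}, and $\ep$ tends to $0$ along a sequence. We pass to subsequences freely and usually omit the index $\ep$.

\subsection{Convergence to the bubble}
Testing \eqref{eq} with $u$ and using $\|u\|_2\le C\|u\|_{p+1}$, we see that the quotient in \eqref{hyp} equals $\|u\|_{p+1}^{p-1}+O(\ep)$. Hence $\int u^{p+1}\to\Sn^{-n/s}$.

Put $M = \|u\|_\infty$ and choose $x_\ep\in\Omega$ with $u(x_\ep)\ge(1-\ep)M$. Define $\lambda>0$ by $M = \fc\lambda^{-m/2}$, and set
\[\delta = d(x_\ep), \qquad v(x) = \lambda^{m/2}u(x_\ep+\lambda x), \qquad \kappa(x) = \ep\lambda^{2s}1_\Omega(x_\ep+\lambda x), \qquad g = v^p+\kappa v.\]
By scaling, \eqref{inteq} and \eqref{GPhi},
\begin{equation}\label{v}
0\le v\le\fc, \qquad v(0)\to\fc, \qquad \int v^{p+1}\to\Sn^{-n/s}, \qquad v\le Ig \ \text{ in }\R^n.
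\end{equation}
Whatever the size of $\lambda$, scaling also gives
\begin{equation}\label{kappa}
\|\kappa\|_{n/2s} = \ep|\Omega|^{2s/n}, \qquad \|I\kappa\|_\infty = \ep\|I1_\Omega\|_\infty \le C\ep.
\end{equation}

\begin{lem}\label{lem-conv}
We have $v\to w$ in $L^{p+1}(\R^n)$ and $\lambda/\delta\to0$. In particular $M\to\infty$.
\end{lem}

\begin{proof}
We may assume that $v^p\rightharpoonup\gamma$ weakly in $L^{(p+1)/p}$ and weakly-$*$ in $L^\infty$. Then $0\le\gamma\le\fc^p$ and $E := \int\gamma^{(p+1)/p}\le\Sn^{-n/s}$.

Since $\Phi\in L^1+L^{p+1}$, we have $I(v^p)\to I\gamma$ at every point. By \eqref{v} and \eqref{kappa}, $v\le I(v^p)+C\ep$, so $\limsup v\le I\gamma$ everywhere.
At the origin this gives $I\gamma(0)\ge\fc$, and hence $E>0$.
Fatou's lemma for the bounded sequence $v^p$ gives $\int_B\gamma\le\int_B(I\gamma)^p$ for every ball $B$, that is, $\gamma^{1/p}\le I\gamma$ a.e. By \eqref{HLS},
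\[E \le \int\gamma\,I\gamma \le \Sn^2E^{1+\frac{2s}{n}} \le E.\]
Equality holds throughout. Thus $E = \Sn^{-n/s}$ and $\gamma = w_{\mu,\xi}^p$ for some $\mu$ and $\xi$.
The inequalities $w_{\mu,\xi}\le\fc\le I\gamma(0) = w_{\mu,\xi}(0)$ force $\xi=0$ and $\mu=1$.
As the norms converge, $v^p\to w^p$ strongly in $L^{(p+1)/p}$. Since $|v-w|^p\le|v^p-w^p|$, we obtain $v\to w$ in $L^{p+1}$.

Because $\Omega$ is smooth and bounded, there is $c_0>0$ with $|B(z,r)\setminus\Omega|\ge c_0r^n$ for all $z\in\partial\Omega$ and $r>0$.
If $\delta\le R\lambda$ along a subsequence, then $v$ vanishes on a subset of $B(0,R+1)$ of measure at least $c_0$. This contradicts $v\to w>0$.
\end{proof}

\subsection{Uniform boundedness}

\begin{prop}\label{prop-bound}
We have $g\to w^p$ in $L^1(\R^n)$, and $v\le Ig\le Cw$ in $\R^n$ for small $\ep$.
\end{prop}

\begin{proof}
Fix $q$ with $n/m<q<p$. For $R>0$ put $K = v^{p-1}1_{\{|x|\ge R\}}+\kappa$. By \eqref{v},
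\[v \le \fc^p\,I1_{B(0,R)}+I(Kv).\]
Note that $(p-1)\frac{n}{2s} = p+1$. So by Lemma \ref{lem-conv} and \eqref{kappa}, we can fix $R$ such that $C_q\|K\|_{n/2s}\le\frac12$ for small $\ep$.
We have $I1_{B(0,R)}\in L^q$ because $mq>n$, and $v\in L^q$ because it is bounded with bounded support. Hence \eqref{Lq} gives $\|v\|_q\le C+\frac12\|v\|_q$, and $v$ is bounded in $L^q$.

Interpolating between $L^q$ and $L^{p+1}$, we get $v\to w$ in $L^p$, and so $v^p\to w^p$ in $L^1$. Moreover
\[\int\kappa v \le \int\kappa\,Ig = \int g\,I\kappa \le C\ep\left(\int v^p+\int\kappa v\right),\]
so that $\int\kappa v\to0$. This proves the first assertion.

For the second, let $N(r) = \sup_{|x|\ge r}Ig(x)$. By \eqref{Linfty} and \eqref{kappa}, $N(0)\le C$.
Let $|x|\ge2r$. The region $|y|<r$ contributes at most $\fa r^{-m}\|g\|_1$ to $Ig(x)$.
In the region $|y|\ge r$ we have $v\le N(r)$ and $v^{pm/n} = v^{1+2s/n}\le CN(r)$. There we apply \eqref{Linfty} to $v^p$ and \eqref{kappa} to $\kappa v$. The result is
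\[N(2r) \le Cr^{-m}+C\Bigg[\bigg(\int_{\{|y|\ge r\}}v^p\bigg)^{2s/n}+\ep\Bigg]N(r).\]
Since $v^p\to w^p$ in $L^1$, there is $r_0>0$ such that the coefficient of $N(r)$ is at most $2^{-m-1}$ for all $r\ge r_0$ and small $\ep$. Then
\[(2r)^mN(2r) \le C+\tfrac12\,r^mN(r) \quad \text{for } r\ge r_0.\]
Starting from $r\in[r_0,2r_0]$ and iterating, we find $N(r)\le C(1+r)^{-m}$ for all $r\ge0$.
\end{proof}

\subsection{A local Pohozaev identity}
We return to the original variables. Put
\[\rho = M(u^p+\ep u), \qquad h(x) = \int_\Omega H(x,y)\rho(y)\,dy, \qquad \text{so that} \quad Mu = I\rho-h \ \text{ in }\Omega.\]
Since $\rho(x_\ep+\lambda x) = \fc\lambda^{-n}g(x)$, Proposition \ref{prop-bound} yields
\begin{equation}\label{decay}
0\le Mu\le I\rho, \qquad 0\le h\le I\rho, \qquad I\rho(x)\le C|x-x_\ep|^{-m},
\end{equation}
and
\begin{equation}\label{b}
\int\rho \to \fb := \fc\int w^p = \frac{\pi^{n/2}\,\Gamma(s)}{\Gamma(\frac{n+2s}{2})}\,\fc^{p+1}.
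\end{equation}
We do not know yet that $\delta$ stays away from $0$. However, $g$ converges in $L^1$ and $\lambda/\delta\to0$, so
\begin{equation}\label{conc}
\int\rho(x)\min\left\{1,\frac{|x-x_\ep|}{\delta}\right\}dx = \fc\int g(x)\min\left\{1,\frac{\lambda|x|}{\delta}\right\}dx \to 0.
\end{equation}
Write $B = B(x_\ep,\delta/2)$. It follows from \eqref{b} and \eqref{conc} that, uniformly in $\varphi$,
\begin{equation}\label{dirac}
\int\rho\varphi = \fb\,\varphi(x_\ep)+o(1) \quad \text{whenever } |\varphi|\le C \text{ in }\Omega \text{ and } |\nabla\varphi|\le C/\delta \text{ in } B.
\end{equation}

\begin{lem}\label{lem-h}
We have $|\nabla^jh|\le C\delta^{-m-j}$ in $B$ for $j=0,1,2$, and
\[\nabla h(x_\ep) = \tfrac12\fb\nabla\tau(x_\ep)+o(\delta^{-m-1}), \qquad \int\rho h = \fb^2\,\tau(x_\ep)+o(\delta^{-m}).\]
\end{lem}

\begin{proof}
The bounds follow from \eqref{DH} and \eqref{b}. For $x\in B$, \eqref{DH} allows us to take $\varphi = \delta^mH(x,\cdot)$ in \eqref{dirac}. Hence
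\[\psi := h-\fb H(\cdot,x_\ep) = o(\delta^{-m}) \quad \text{uniformly in } B.\]
Since $|\nabla^2\psi|\le C\delta^{-m-2}$ in $B$ and $\theta$ is arbitrary in \eqref{Taylor}, we get $\nabla\psi(x_\ep) = o(\delta^{-m-1})$. This is the first formula.
By \eqref{decay}, the bound $h\le C\delta^{-m}$ holds outside $B$ as well. So we may take $\varphi = \delta^mh$ in \eqref{dirac}. Together with $\psi(x_\ep) = o(\delta^{-m})$, this gives the second formula.
\end{proof}

Let $F(u) = \frac{1}{p+1}u^{p+1}+\frac{\ep}{2}u^2$. For a smooth vector field $X$ on $\R^n$ with bounded gradient, define
\[P(X) = M^2\int F(u)\dv X+\frac12\iint\big(X(x)-X(y)\big)\cdot\nabla\Phi(x-y)\,\rho(x)\rho(y)\,dx\,dy.\]
This expression is linear in $X$. The double integral converges absolutely, because
\begin{equation}\label{kernel}
\left|\big(X(x)-X(y)\big)\cdot\nabla\Phi(x-y)\right| \le m\|\nabla X\|_\infty\,\Phi(x-y).
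\end{equation}

\begin{prop}\label{prop-poho}
Let $Y(x) = \delta e$ with a unit vector $e$, or let $Y(x) = x-x_\ep$. Then
\[P(Y) = \tfrac12\fb^2\,Y(x_\ep)\cdot\nabla\tau(x_\ep)+o(\delta^{-m}).\]
\end{prop}

\begin{proof}
We first prove the identity
\begin{equation}\label{poho}
P(X) = \int\rho\,X\cdot\nabla h \quad \text{for all } X\in C_c^\infty(\Omega;\R^n).
\end{equation}
By Lemma \ref{lem-reg}, $\rho$ is bounded and $\rho X\in C^1_c(\Omega)$. The kernel $\Psi_\eta(x) = \fa(|x|^2+\eta^2)^{-m/2}$ is smooth and its gradient is odd. Therefore
\[-\int\dv(\rho X)\,(\Psi_\eta*\rho) = \frac12\iint\big(X(x)-X(y)\big)\cdot\nabla\Psi_\eta(x-y)\,\rho(x)\rho(y)\,dx\,dy.\]
We let $\eta\to0$, using $\Psi_\eta\le\Phi$, $|\nabla\Psi_\eta|\le|\nabla\Phi|$ and dominated convergence. This shows that the second term of $P(X)$ equals
\[-\int\dv(\rho X)\,I\rho = \int\rho\,X\cdot\nabla(Mu+h) = -M^2\int F(u)\dv X+\int\rho\,X\cdot\nabla h,\]
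where we used $M\rho\nabla u = M^2\nabla F(u)$. So \eqref{poho} holds.

Now take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $|\nabla\chi|\le C/\delta$ and $\chi=1$ in $B' = B(x_\ep,\delta/4)$.
The field $Z = (1-\chi)Y$ vanishes in $B'$ and satisfies $|\nabla Z|\le C$. In particular, the integrand of the double integral in $P(Z)$ vanishes unless $x$ or $y$ lies outside $B'$.
We also have $M^2F(u)\le\rho\,Mu\le\rho\,I\rho$. Thus \eqref{kernel}, \eqref{decay} and \eqref{conc} give
\[|P(Z)| \le C\int_{\Omega\setminus B'}\rho\,I\rho \le C\delta^{-m}\int_{\Omega\setminus B'}\rho = o(\delta^{-m}).\]
By Lemma \ref{lem-h}, we may take $\varphi = \delta^m\chi\,Y\cdot\nabla h$ in \eqref{dirac}. With \eqref{poho}, this gives
\[P(\chi Y) = \fb\,Y(x_\ep)\cdot\nabla h(x_\ep)+o(\delta^{-m}).\]
It remains to add the two estimates and insert the formula for $\nabla h(x_\ep)$ from Lemma \ref{lem-h}.
\end{proof}

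\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
By its definition, $P$ vanishes on constant fields. Hence Proposition \ref{prop-poho} with $Y = \delta e$ gives
\begin{equation}\label{grad}
d(x_\ep)^{m+1}\,\nabla\tau(x_\ep)\to0.
\end{equation}
By Lemma \ref{lem-H} (2), $d(x_\ep)$ must stay away from $0$. So $x_\ep\to x_0\in\Omega$ along a subsequence.

Let $U$ be an open ball with $\overline U\subset\Omega\setminus\{x_0\}$. Choose a ball $D$ centered at $x_0$ with $\overline D\subset\Omega\setminus\overline U$, and write
\[Mu(x) = \int_DG(x,y)\rho(y)\,dy+\int_{\Omega\setminus D}G(x,y)\rho(y)\,dy \quad \text{for } x\in\overline U.\]
By \eqref{b} and \eqref{conc}, the first integral converges pointwise to $\fb G(x,x_0)$. By \eqref{DH}, each of its derivatives is bounded in $\overline U$ uniformly in $\ep$. So it converges in $C^2(\overline U)$.

In $\Omega\setminus D$, the function $Mu$ is uniformly bounded by \eqref{decay}. Hence $\rho = M^{1-p}(Mu)^p+\ep Mu\to0$ uniformly there.
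By \eqref{Holder} and \eqref{DH}, the second integral tends to $0$ in $C^\alpha(\overline U)$ for every $\alpha<2s$.

Thus $Mu\to\fb G(\cdot,x_0)$ in $C_\loc^\alpha(\Omega\setminus\{x_0\})$ for every $\alpha<2s$, which covers both cases of the theorem. Since $M\to\infty$, also $u\to0$ in these spaces.
\end{proof}

\section{Location of the blow-up point and the blow-up rate}\label{sec-loc}
The point $x_0$ is the singularity of $G(\cdot,x_0)$, so it is determined by the limit of $Mu$. Consequently $x_\ep\to x_0$ along any sequence for which the conclusion of Theorem \ref{thm1} holds.

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Since $\tau\in C^1(\Omega)$, we can pass to the limit in \eqref{grad}.

(2) Lemma \ref{lem-H} gives $\tau(x_0)>0$. Take $Y = x-x_\ep$. We have $(x-y)\cdot\nabla\Phi(x-y) = -m\Phi(x-y)$, $I\rho = Mu+h$ and $\frac{n}{p+1} = \frac m2$. Therefore
\[P(Y) = nM^2\int F(u)-\frac m2\int\rho\,(Mu+h) = s\,\ep M^2\int u^2-\frac m2\int\rho h.\]
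Since $Y(x_\ep)=0$ and $\delta\to d(x_0)>0$, Proposition \ref{prop-poho} gives $P(Y)\to0$. By Lemma \ref{lem-h}, this means that
\[s\,\ep M^2\int u^2 \to \frac m2\,\fb^2\,\tau(x_0).\]
On the other hand,
\[M^2\int u^2 = M^2\lambda^{2s}\int v^2 = \fc^{4s/m}M^{2\frac{n-4s}{n-2s}}\int v^2.\]
Because $n>4s$, we have $w\in L^2(\R^n)$. So Lemma \ref{lem-conv}, the bound $v\le Cw$ and dominated convergence give
\[\int v^2\to\int w^2 = \fc^2\,\frac{\pi^{n/2}\,\Gamma(\frac n2-2s)}{\Gamma(n-2s)}.\]
This proves (2) with
\begin{equation}\label{d}
\fd = \frac{n-2s}{2s}\cdot\frac{\Gamma(n-2s)}{\pi^{n/2}\,\Gamma(\frac n2-2s)}\;\fb^2\;\fc^{-\frac{2n}{n-2s}},
\end{equation}
and the proof is finished.
\end{proof}

\begin{rem}\label{rem-d}
The constant \eqref{b} agrees with the one in \cite{CKL}.
Formula (4.2) in the arXiv text of that paper simplifies to \eqref{d}, except that it has $\pi^{n/s}$ in place of $\pi^{n/2}$ and an extra factor $\fc^2$.
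The former is a misprint in the value of $\int w^2$. The latter arises at the end of Appendix B there, where $\|u_\ep\|_{L^\infty}$ is replaced by $\fc^{-1}\|u_\ep\|_{L^\infty}$.
\end{rem}

\appendix
\section{Proof of Lemma \ref{lem-reg}}\label{app}
Here $\ep$ is fixed. Put $f = u^p+\ep u\in L^{(p+1)/p}(\Omega)$, and let $\mathcal G$ be the integral operator with kernel $G$.
The operators $\mathcal G$ and $\As^{-1}$ agree on $L^2(\Omega)$, and both are bounded from $L^{(p+1)/p}(\Omega)$ to $L^{p+1}(\Omega)$. Hence $u = \mathcal Gf$ a.e., and we take \eqref{inteq} as the pointwise definition of $u$.

Fix $q>\max\{p+1,\frac{np}{2s}\}$. For $L>0$ put $K = (u^{p-1}+\ep)1_{\{u>L\}}$. Then
\[u-\mathcal G(Ku) = \mathcal G\big(f1_{\{u\le L\}}\big)\in L^\infty(\Omega).\]
As $L\to\infty$ we have $\|K\|_{n/2s}\to0$. By \eqref{GPhi} and \eqref{Lq}, for large $L$ the map $\varphi\mapsto\mathcal G(K\varphi)$ has norm at most $\frac12$ on both $L^{p+1}(\Omega)$ and $L^q(\Omega)$.
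The Neumann series which represents $u$ in $L^{p+1}(\Omega)$ therefore converges in $L^q(\Omega)$.
So $f\in L^{q/p}(\Omega)$ with $q/p>\frac{n}{2s}$, and H\"older's inequality shows that $u\le If$ is bounded.

Finally, $u-If = -\int_\Omega H(\cdot,y)f(y)\,dy$ is smooth in $\Omega$ by \eqref{DH}. Thus \eqref{Holder} gives $u\in C^\alpha_\loc(\Omega)$ for $\alpha<2s$.
If $u\in C_\loc^\beta(\Omega)$ with $\beta<1$, then also $f\in C_\loc^\beta(\Omega)$, and the statement following \eqref{Holder} raises the exponent of $u$ by $2s$.
Starting from an exponent for which no integer is met, we reach $u\in C^1(\Omega)$ after finitely many steps. \qed

\begin{thebibliography}{99}

\bibitem{AD} N. Abatangelo and L. Dupaigne, \emph{Nonhomogeneous boundary conditions for the spectral fractional Laplacian}, arXiv:1509.06275.

\bibitem{BCPS} B. Barrios, E. Colorado, A. de Pablo and U. S\'anchez, \emph{On some critical problems for the fractional Laplacian operator}, J. Differential Equations \textbf{252} (2012), 6133--6162.

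\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{BP} H. Brezis and L. A. Peletier, \emph{Asymptotics for elliptic equations involving critical growth}, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 149--192.

\bibitem{CT} X. Cabr\'e and J. Tan, \emph{Positive solutions of nonlinear problems involving the square root of the Laplacian}, Adv. Math. \textbf{224} (2010), 2052--2093.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

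\bibitem{C} W. Choi, \emph{On strongly indefinite systems involving the fractional Laplacian}, Nonlinear Anal. \textbf{120} (2015), 127--153.

\bibitem{C2} W. Choi, \emph{The Lane--Emden system near the critical hyperbola on nonconvex domains}, arXiv:1505.06978.

\bibitem{CK1} W. Choi and S. Kim, \emph{Minimal energy solutions to the fractional Lane--Emden system, I: Existence and singularity formation}, arXiv:1610.02853.

\bibitem{CK2} W. Choi and S. Kim, \emph{Asymptotic behavior of least energy solutions to the Lane--Emden system near the critical hyperbola}, arXiv:1807.05596.

\bibitem{CKL} W. Choi, S. Kim and K.-A. Lee, \emph{Asymptotic behavior of solutions for nonlinear elliptic problems with the fractional Laplacian}, J. Funct. Anal. \textbf{266} (2014), 6531--6598.

\bibitem{DIS} F. De Marchis, I. Ianni and A. Salda\~na, \emph{Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains}, arXiv:2611.28503.

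\bibitem{DFW} S. M. Djitte, M. M. Fall and T. Weth, \emph{A generalized fractional Pohozaev identity and applications}, Adv. Calc. Var. \textbf{17} (2024), 237--253.

\bibitem{D} J. L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, 1984.

\bibitem{H} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 159--174.

\bibitem{Hu} G. A. Hunt, \emph{Some theorems concerning Brownian motion}, Trans. Amer. Math. Soc. \textbf{81} (1956), 294--319.

\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. \textbf{369} (2017), 109--151; arXiv:1411.5743.

\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

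\bibitem{LW} X. Liang and W. Wang, \emph{Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains}, arXiv:2609.29288.

\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{R} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

\bibitem{S} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

\bibitem{T} J. Tan, \emph{The Brezis--Nirenberg type problem involving the square root of the Laplacian}, Calc. Var. Partial Differential Equations \textbf{42} (2011), 21--41.

\end{thebibliography}

\end{document}
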